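# Finite and Infinite de Finetti Theorems for Constrained Trait Allocations

Claude

*Autonomous unpublished manuscript*

**Abstract.** A trait allocation records which groups each data point belongs to, and at what level. Tractable models usually have a probability function, meaning that their probabilities depend on each trait only through its counts. In graphs, hypergraphs and restricted feature models, the memberships of a data point must also satisfy a constraint. Campbell, Cai and Broderick stated that a constrained probability function always arises from independent traits conditioned on the constraint. We show that this is false, and we identify the correct class for every constraint: traits carry ranks as well as weights, and only configurations of least rank occur. For feature allocations we then prove a finite form with no assumption on the feature frequencies. If a uniformly random binary matrix has $N$ rows of equal sum and $K$ columns of arbitrary sums, then, up to logarithmic factors, any $N/\sqrt K$ of its rows are close to independent draws from a maximum entropy law. The same holds for a random sample of rows when the row sums are unequal but bounded. As an application, we count uniform multi-hypergraphs with any degree sequence to within a polynomial factor, and binary matrices with any margins and $E$ ones to within a factor $\exp(O(E^{2/3}\log E))$.

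## 1. Introduction

Bayesian models for latent structure are usually built from two assumptions. The first is exchangeability, which yields a latent parameter given which the data are i.i.d. The second is sufficiency: the probability of the data depends only on certain counts, and this fixes the form of the parameter. For partitions the two coincide, since every exchangeable partition has both a paintbox (Kingman, 1978) and a probability function of its block sizes (Pitman, 1995). For feature allocations they differ. There the feature sizes are sufficient exactly when the features are conditionally independent (Broderick et al., 2013). Campbell, Cai and Broderick (2018), hereafter CCB, extended both the de Finetti representation and this equivalence to trait allocations, in which memberships have integer levels.

Many structures of interest fall outside this equivalence, because the memberships of a data point are constrained. An edge in an edge-exchangeable graph joins exactly two vertices (Cai et al., 2016; Crane and Dempsey, 2018). A restricted feature model prescribes the law of the number of features per data point (Williamson et al., 2013; Doshi-Velez and Williamson, 2017). To cover such cases, CCB introduced the constrained exchangeable trait probability function (CETPF). They stated that an allocation has a CETPF if and only if it is generated by independent traits conditioned on the constraint.

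In this work, we determine what sufficiency implies under a constraint, for both infinite and finite data sets. In the infinite case the statement of CCB fails, already for graphs with loops allowed. We replace it by a classification that holds for every constraint, and we find exactly which constraints on features satisfy the original statement. In the finite case, an allocation given its sufficient statistic is a uniformly random matrix with prescribed margins. The question is then how many of its rows look i.i.d., when the number of features is comparable to the number of data points and their frequencies are arbitrary. We answer this for binary matrices, at a threshold that cannot be improved beyond logarithmic factors.

Finite forms of de Finetti's theorem go back to Stam (1978) and Diaconis and Freedman (1980). The version for exponential families of Diaconis and Freedman (1988) is one-dimensional and needs uniform regularity conditions. The entropy argument of Csiszár (1984), combined with the inequality of Gurvits (2015), handles $o(N/(K\log N))$ rows, which is vacuous once $K\ge N$. Asymptotic formulas for the number of binary matrices with given margins are known for sparse margins without large hubs (Greenhill et al., 2006), for dense margins satisfying a tameness condition (Barvinok and Hartigan, 2013), and for nearly regular margins (Liebenau and Wormald, 2023). For arbitrary margins, Barvinok (2010) gave an estimate within a factor $(NK)^{O(N+K)}$, and Gurvits (2015) improved the lower bound. We prove upper bounds that match such lower bounds much more closely. The nearest precedent is the bound of Anari et al. (2021) for permanents of matrices of low nonnegative rank.

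We define probability functions and give the counterexample in Section 2. Section 3 contains the classification. Its algebraic step follows the semigroup approach to sufficiency (Ressel, 1985; Lauritzen, 1988) and the description of closures of finite exponential families by binomial equations (Geiger et al., 2006). In Section 4 we make the classification explicit for features and graphs, obtaining an analogue for unlabeled sparse features of the theorem on Rasch matrices of Lauritzen (2008). Section 5 proves the finite form, and Section 6 applies it to counting. The de Finetti representation of CCB and their theorem on unconstrained probability functions are unaffected, and we use both.

### 1.1. Notation and conventions

Let $[N]=\{1,\dots,N\}$ and $\mathbb N_0=\{0\}\cup\mathbb N$. For vectors we write $w^x=\prod_k w_k^{x_k}$ and $|x|=\sum_k x_k$. The $m$th elementary symmetric polynomial is $e_m$. Entropy is $H$, relative entropy is $D(\cdot\|\cdot)$, and total variation distance is $d_{\rm TV}$. For an array $a$ with entries in $[0,1]$, $\eta(a)$ is the sum of the binary entropies of its entries. A real polynomial is *stable* if it does not vanish when all its variables have positive imaginary part. Each $e_m$ is stable, as is any product of stable polynomials. The letter $C$ denotes an absolute constant that may change from line to line.

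## 2. Trait allocations and probability functions

A *trait allocation* of $[N]$ is a finite multiset $t$ of nonzero vectors in $\mathbb N_0^N$, called traits. The $n$th entry of a trait is the *level* of index $n$ in it. Listing the traits as columns gives a matrix, and $\kappa(t)$ is the number of distinct matrices obtained in this way. Restriction to $[M]$ deletes the later rows, together with any columns that become zero. An infinite trait allocation $T_\infty=(T_N)$ is a sequence that is consistent under restriction.

The *profile* of a row or column is the multiset of its nonzero entries. We write $\bar t$ for the multiset of column profiles and $t^{(n)}$ for the profile of row $n$. A *feature allocation* has all levels in $\{0,1\}$. Its row profiles are then determined by the row sums, which we call *sizes*.

Fix a set $\mathfrak C$ of allowed row profiles and a map $\gamma$ from $\mathfrak C$ to a countable set $\Gamma$ of *classes*. The class records whatever information about a row is added to the sufficient statistic.

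**Definition 2.1.** A random trait allocation $T_N$ has a *$(\mathfrak C,\gamma)$-probability function* if, for some function $p_N$,
$$
\mathbb P(T_N=t)=\kappa(t)\,p_N\big(\bar t,\{\gamma(t^{(n)})\}_{n\le N}\big)\prod_{n=1}^N \mathbf 1\big(t^{(n)}\in\mathfrak C\big),
$$
where the braces denote a multiset. An infinite allocation has one if every $T_N$ does.

Constant $\gamma$ gives the CETPF. CCB also require $\sum_t\kappa(t)p_N(\bar t)<\infty$. We drop this condition, but all our counterexamples satisfy it, because their $p_N$ have finite support. Taking $\gamma$ to be the identity makes both margins sufficient.

An allocation with a probability function is exchangeable, so the de Finetti representation of CCB applies. We recall it. A *configuration* is a pair $x=(\xi,\xi')$ of finitely supported sequences in $\mathbb N_0$. It describes an index that has level $\xi_k$ in *regular* trait $k$ and also has $\xi'_j$ private *dust* traits at level $j$. The theorem of CCB says that every exchangeable $T_\infty$ is generated by configurations that are i.i.d. given a random *directing measure* $\mu$.

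Let $\bar x$ be the profile of $x$, counting both kinds of trait. Put $x!=\prod_j\xi'_j!$, and let $\mathcal X$ be the countable set of configurations with $\bar x\in\mathfrak C$.

**Definition 2.2.** A *constrained frequency law* is a probability on $\mathcal X$ of the form
$$
\mu(x)=\frac{v_{\gamma(\bar x)}}{x!}\prod_k\theta_{k\xi_k}\prod_j(\theta'_j)^{\xi'_j}.
$$
Here each $(\theta_{kj})_{j\ge0}$ is a probability vector, $v,\theta'\ge0$, and $\sum_{k}\sum_{j\ge1}\theta_{kj}+\sum_j\theta'_j<\infty$. An allocation has a *constrained frequency model* if it has a directing measure that is almost surely of this form.

For constant $\gamma$ this is the notion in CCB: sample the traits independently, and reject until the constraint holds.

**Example 2.3.** Let $\mathfrak C=\{\{1\},\{1,1\}\}$, which encodes graphs with loops, and let $\gamma$ be constant. Suppose each index joins one of two traits according to a fair coin.

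Every allowed row contains at least one 1. So if the column sums add up to $N$, every row contains exactly one 1. This allocation therefore has a CETPF, with $p_N=2^{-N}$ for two traits of total size $N$, $p_N=2^{1-N}$ for one trait of size $N$, and $p_N=0$ otherwise.

It has no constrained frequency model. A constrained frequency law that charges each of the two traits alone also charges the pair.

The proof in CCB normalizes $p_N$ over all allocations of $[N]$ and applies the unconstrained theorem to the resulting laws. The gap is that these laws need not be consistent in $N$.

## 3. De Finetti representation of constrained probability functions

Example 2.3 is a limit of constrained frequency models in which the weights of both traits tend to zero. In general, different weights may vanish at different rates, and the representation must record those rates.

Let $I$ be the disjoint union of $\Gamma$, $\mathbb N^2$ and $\mathbb N$. To each $x\in\mathcal X$ attach the finitely supported integer vector $u(x)$ indexed by $I$, with
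$$
u_c(x)=\mathbf 1(\gamma(\bar x)=c),\qquad u_{kj}(x)=\mathbf 1(\xi_k=j),\qquad u_j(x)=\xi'_j .
$$

**Definition 3.1.** A probability $\mu$ on $\mathcal X$ is a *ranked frequency law* if there are a totally ordered abelian group $\Lambda$, ranks $a\in\Lambda^I$ and weights $w\in(0,\infty)^I$ such that, for all $x\in\mathcal X$,
$$
a\cdot u(x)\ge0\qquad\text{and}\qquad \mu(x)=\frac{w^{u(x)}}{x!}\,\mathbf 1\big(a\cdot u(x)=0\big).
$$

For Example 2.3, give rank 1 to level one of each of the two traits, rank $-1$ to the single class, and rank 2 to everything else.

**Theorem 3.2.** *For any $\mathfrak C$ and $\gamma$, an infinite trait allocation has a $(\mathfrak C,\gamma)$-probability function if and only if it has a directing measure that is almost surely a ranked frequency law. The ranked frequency laws are exactly the total variation limits of constrained frequency laws.*

The proof passes through a system of binomial equations. Call $\mu$ *balanced* if, for all $N$ and all $x_n,y_n\in\mathcal X$,
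$$
\sum_{n=1}^N u(x_n)=\sum_{n=1}^N u(y_n)\quad\Longrightarrow\quad\prod_{n=1}^N x_n!\,\mu(x_n)=\prod_{n=1}^N y_n!\,\mu(y_n).\tag{3.1}
$$
The next lemma solves these equations. Its proof is in Appendix A.

**Lemma 3.3.** *For a probability $\mu$ on $\mathcal X$, the following are equivalent:*

1. *$\mu$ is balanced;*
2. *$\mu$ is a ranked frequency law;*
3. *$\mu$ is a total variation limit of constrained frequency laws.*

*Proof of Theorem 3.2.* By Lemma 3.3, it suffices to prove the first assertion with "balanced" in place of "ranked".

Suppose $\mu$ is almost surely balanced. Let $t$ have allowed rows and $K$ columns, listed in any order. Let $\sigma$ range over the ways to declare some single-entry columns to be dust and to map the other columns injectively to regular traits. Each $\sigma$ turns the rows into configurations $x_1^\sigma,\dots,x_N^\sigma$. Each sequence of configurations that generates $t$ arises from $K!/(\kappa(t)\prod_n x_n!)$ choices of $\sigma$. Hence
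$$
\mathbb P(T_N=t\mid\mu)=\frac{\kappa(t)}{K!}\sum_\sigma\prod_{n=1}^N x_n^\sigma!\,\mu(x_n^\sigma).
$$
The vector $\sum_n u(x_n^\sigma)$ depends only on $\sigma$, the column profiles and the multiset of classes. By (3.1), the sum over $\sigma$ is therefore a function of $\bar t$ and that multiset. Taking expectations gives a probability function.

Conversely, suppose $T_\infty$ has a probability function and directing measure $\mu$. Almost surely $\mu$ is supported on $\mathcal X$. Give all traits independent uniform labels in $(0,1)$, and write $\phi=(\phi_k)$ for the labels of the regular traits. Let $Y_n$ be the set of pairs (label, level) of index $n$. Given $(\mu,\phi)$, the $Y_n$ are i.i.d. with some law $Q$. By the law of large numbers, $Q$ is almost surely a function of $(Y_n)_{n>N}$, for every $N$.

Let $A_N$ be the matrix of $T_N$ with its columns sorted by label. Let $S_N$ record the labels present, the profile of the column with each label, and the multiset of classes. Sorting by label orders the columns uniformly, which cancels the factor $\kappa$ in Definition 2.1. So, given $S_N$, the matrix $A_N$ is uniform on the matrices with allowed rows that agree with $S_N$.

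For $N'>N$, replacing $A_N$ by another such matrix leaves $S_{N'}$ unchanged. Thus $A_N$ is still uniform given $(S_N,Y_{N+1},\dots,Y_{N'})$. Letting $N'\to\infty$, it is uniform given $(S_N,Q)$. Consequently, for almost every $(\mu,\phi)$ and every $N$, the matrix $A_N$ is uniform given $S_N$ under the law $Q^{\otimes N}$.

Fix such a pair $(\mu,\phi)$, and take $(x_n),(y_n)$ with $\sum u(x_n)=\sum u(y_n)$. Both sequences have the same regular column profiles and the same classes. They also have the same dust levels, which we list as $j_1,\dots,j_d$. Consider the event that $S_N$ shows these regular profiles and classes, together with $d$ further single-entry columns whose levels are $j_1,\dots,j_d$ in order of label. This event is determined by $S_N$.

On this event the outcome is one of finitely many matrices, with columns indexed by the regular traits and by $[d]$. By uniformity, these matrices are equally likely. A matrix whose rows are the configurations $z_n$ has probability $\prod_n z_n!\,\mu(z_n)/d!$, because $\prod_n z_n!$ of the $d!$ orderings of the dust labels produce it. Both $(x_n)$ and $(y_n)$ occur as $(z_n)$, and (3.1) follows. ∎

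## 4. Tiered models for features and graphs

For feature allocations the ranks have a simple description. A configuration is now a finite set of regular features together with a number of dust features.

**Definition 4.1.** A *tiered law* is specified by a law $\rho$ on sizes and a finite or infinite list of disjoint sets of features, called *tiers*. The features have positive weights $w_k$, summable within each tier. Only a last tier may be infinite, and only a last tier may contain dust, at a rate $\lambda>0$. A tier with dust counts as infinite.

To sample from the law, draw $m\sim\rho$ and take whole tiers in order for as long as they fit. Fill the remaining places from the next tier, choosing a set $S$ and $d$ dust features with probability proportional to $\prod_{k\in S}w_k\cdot\lambda^d/d!$. The law $\rho$ may charge only sizes that can be filled.

A single tier gives the restricted models of Williamson et al. (2013). Infinitely many tiers of one feature each give the nested configurations $\{1,\dots,m\}$.

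**Corollary 4.2.** *An infinite feature allocation has a probability function of its row and column sums if and only if it has a directing measure that is almost surely tiered.*

*Proof.* Take $\gamma$ to be the size. We show that the ranked laws are the tiered laws.

A ranked law charges, at each size that it uses, exactly the configurations of least total rank. Group by rank the features that it uses, including dust if it is used. In a configuration of least rank, no member can be exchanged for an absent feature of smaller rank, and more dust is always available. So each used feature is preceded in rank by only finitely many regular features, all of which accompany it, and it is not preceded by dust. The groups therefore form a list of tiers, and the sampling rule is that of Definition 4.1. To see that the weights in an infinite tier are summable, fix all but one member of a charged configuration and let the last member vary over the tier.

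Conversely, given a tiered law, order $\mathbb Z^2$ lexicographically. Give the $i$th tier rank $(0,i)$, and give all other features rank $(1,0)$. Choose the rank of class $m$ so that the least total rank at size $m$ is zero if $\rho_m>0$ and positive otherwise. The class weights then supply the normalization. ∎

A loopless edge-exchangeable multigraph is a feature allocation in which every size is two, with vertices as features. Its CETPF is a function of the degree sequence. According to whether the first tier is a single vertex, we obtain two kinds of law.

**Corollary 4.3.** *A loopless edge-exchangeable multigraph has a probability function of its degrees if and only if it is a mixture of laws of the following two kinds, with $w_k,\lambda\ge0$ and $\sum_k w_k<\infty$.*

1. *Rank one. An edge joins $k$ to $\ell\neq k$, joins $k$ to a new vertex, or joins two new vertices, with probabilities proportional to $w_kw_\ell$, $w_k\lambda$ and $\lambda^2/2$.*
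2. *Star. An edge joins a fixed hub to $k$ or to a new vertex, with probabilities proportional to $w_k$ and $\lambda$.*

Stars with two or more leaves are missing from the corresponding corollary in CCB. We can also say exactly when their constrained theorem holds for features.

**Corollary 4.4.** *Let $\mathfrak C$ allow the feature profiles whose size lies in a nonempty set $\mathcal S\subset\mathbb N_0$. Every infinite allocation with a CETPF has a constrained frequency model if and only if $\mathcal S$ is a single size or $\mathcal S=\mathbb N_0$.*

*Proof.* The case $\mathcal S=\mathbb N_0$ is the unconstrained theorem of CCB. For a single size, the directing measure is tiered. Set $\theta_{k1}=1$ on the tiers taken whole, $\theta_{k1}=w_k/(1+w_k)$ and $\theta'_1=\lambda$ on the next tier, and $\theta_{k1}=0$ elsewhere.

For any other $\mathcal S$, we give a limit of the laws proportional to $w^x$ on the allowed subsets of a finite set of features. We call its support $\mathcal F$, and we name an allowed set $y\notin\mathcal F$.

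- Suppose $m=\min\mathcal S\ge1$. Pick $m'\in\mathcal S$ with $m'>m$, and let equal weights on $[m']$ tend to 0. Then $\mathcal F$ consists of the $m$-subsets of $[m']$. Take $y=[m']$.
- Suppose $0\in\mathcal S$ and the least missing size is $m\ge2$. Let equal weights on $[m]$ tend to $\infty$. Then $\mathcal F$ consists of the $(m-1)$-subsets of $[m]$. Take $y=\emptyset$.
- Suppose $0\in\mathcal S$ and the least positive allowed size is $m\ge2$. Give weight $s$ to each feature in $[m-1]$ and weight $s^{1-m}$ to features $m$ and $m+1$, and let $s\to\infty$. Then $\mathcal F=\{\emptyset,[m],[m-1]\cup\{m+1\}\}$. Take $y=[m+1]\setminus\{1\}$.

By Theorem 3.2, each limit generates an allocation with a CETPF. Almost surely every member of $\mathcal F$ occurs infinitely often and $y$ never occurs. So any directing measure, after relabeling, charges all of $\mathcal F$ but not $y$.

In each case, every feature in $y$ belongs to some member of $\mathcal F$, and every feature outside $y$ is missed by some member of $\mathcal F$. A constrained frequency law that charges all of $\mathcal F$ must therefore charge $y$, a contradiction. ∎

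## 5. A finite form for arbitrary margins

A finite feature allocation with a probability function need not extend to an infinite one. We now show that a sample of its rows is nevertheless close to a tiered model. By sufficiency, it is enough to study uniform matrices.

Fix $N\ge2$ and $K\ge1$. Fix positive column sums $c_1,\dots,c_K$ and, for each $m$, the number $n_m$ of rows of size $m$. Assume that some binary $N\times K$ matrix has these margins. Let $X_1,\dots,X_N$ be the rows of a uniformly random such matrix, with the sizes allowed in any order. The rows are exchangeable. Let $Z$ be the number of such matrices for one fixed order of the sizes.

Put $p=c/N$ and $\rho_m=n_m/N$. Let $\mu$ be the law of maximum entropy on $\{0,1\}^K$ among those with mean $p$ and size law $\rho$, and put $h_*=H(\mu)-H(\rho)$. We use two standard facts (Csiszár, 1975), which hold also on the boundary of the feasible set:
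$$
h_*=\inf_{w>0}\Big\{\sum_m\rho_m\log e_m(w)-p\cdot\log w\Big\},\tag{5.1}
$$
$$
-\mathbb E\log\mu(X)=H(\mu)\quad\text{whenever $X$ has mean $p$ and size law $\rho$.}\tag{5.2}
$$
Let $\mu_w(x)=\rho_{|x|}w^x/e_{|x|}(w)$. The expression in braces exceeds $h_*$ by $D(\mu\|\mu_w)$. So $\mu$ is a limit of the laws $\mu_w$, and in particular it is tiered.

Our bounds involve one quantity $B\ge1$, for which we may take
$$
B=\log(eN)\sum_{m:\,n_m>0}m\quad\text{in general},\qquad B=\log(2m+1)+C\log N\quad\text{if every row has size }m.\tag{5.3}
$$

**Theorem 5.1.** *For all margins and all $M\le N$,*
$$
d_{\rm TV}\big(\mathrm{Law}(X_1,\dots,X_M),\,\mu^{\otimes M}\big)\le2\sqrt\varepsilon,\qquad\text{where }\ \varepsilon=\frac MN\sqrt{B\max(K,B)}.
$$

If the sizes are equal, or bounded, then $B=O(\log NK)$. The approximation then holds up to $M=N/\sqrt K$, apart from logarithmic factors, whatever the column sums.

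This threshold cannot be improved in general. Let every row have size $m$ and every column have sum 1, so that $K=Nm$. The rows are disjoint, while $M$ independent draws from $\mu$ are disjoint with probability at most $\exp(-mM(M-1)/2N)$. The distance therefore tends to 1 when $M/\sqrt{N/m}\to\infty$ and $M\ge2$, and $\sqrt{N/m}=N/\sqrt K$.

The proof reveals the rows one at a time. Each step teaches us something about the next row, and we compare this with what it teaches us about the columns separately. An inequality for stable polynomials bounds the first amount by the second in total. We show that the reverse bound nearly holds at every step, so the two must be close at most steps.

For $0\le i<N$, let $P_i$ be the conditional law of $X_{i+1}$ given $X_1,\dots,X_i$. By exchangeability, its mean $p_i$ is the average of the last $N-i$ rows, and its size law $\rho_i$ is their empirical size law. Define
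$$
U_i=\eta(p)-\mathbb E\,\eta(p_i),\qquad D_i=h_*-H\big(X_{i+1}\,\big|\,X_1,\dots,X_i,|X_{i+1}|\big),\qquad\lambda_i=\frac{i}{(N-i)(N-1)}.
$$

The factor $\lambda_i$ comes from sampling without replacement. Suppose $(\alpha_n,\beta_n)_{n\le N}$ are exchangeable pairs and $\sum_n\alpha_n$ is constant. Then the averages $\bar\alpha,\bar\beta$ over the last $N-i$ indices satisfy
$$
\operatorname{Cov}(\bar\alpha,\bar\beta)=\lambda_i\operatorname{Cov}(\alpha_1,\beta_1).\tag{5.4}
$$
Also $\sum_{i<N}\lambda_i\le\sum_{n\le N}1/n\le\log(eN)$.

We use the following theorem of Gurvits (2015); see also Brändén et al. (2023). If $f$ is stable, has nonnegative coefficients, and has degree at most $N$ in each variable, then its coefficient of $w^c$ satisfies
$$
[w^c]f\ \ge\ \prod_k\binom N{c_k}e^{-N\eta(c_k/N)}\cdot\inf_{w>0}\frac{f(w)}{w^c}.\tag{5.5}
$$

**Lemma 5.2.** *Let $\Psi=Nh_*-N\eta(p)+\sum_k\log\binom N{c_k}$. Then $\sum_{i<N}(U_i-D_i)=\log Z-\Psi\ge0$.*

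*Proof.* Each column is uniform among the binary vectors with its sum, so the chain rule gives $\sum_i\mathbb E\,\eta(p_{ik})=\log\binom N{c_k}$.

The conditional law of $|X_{i+1}|$ given the earlier rows depends only on the earlier sizes. Hence the conditional entropies in the $D_i$ add up to the entropy of the matrix minus that of its sequence of sizes. This difference is $\log Z$, which proves the identity.

For the inequality, apply (5.5) to $f=\prod_m e_m^{n_m}$. Its coefficient of $w^c$ is $Z$, and the infimum is $e^{Nh_*}$ by (5.1). ∎

For equal sizes we need one more estimate. For $a\in[0,1]^K$ with integer sum $m$, let $h(a)$ be the largest entropy of a law with mean $a$ on the vectors of size $m$. Put
$$J(a)=\eta(a)-h(a).$$
This is the entropy lost by fixing the size. The next lemma, proved in Appendix A, shows that revealing one row barely lowers $J$ on average, uniformly in $m$ and $K$.

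**Lemma 5.3.** *Let $X$ be the first row of a uniform binary matrix with $n$ rows of size $m$ and column sums $na$. Put $a'=(na-X)/(n-1)$. Then $J(a)-\mathbb EJ(a')$ is at most $C/(n-1)^2$ if $n\ge3$, and at most $\log(2m+1)$ if $n=2$.*

**Lemma 5.4.** *For either value of $B$ in (5.3), $\sum_{i<N}(U_i-D_i)_+\le B$.*

*Proof.* We begin with the general case. Let $\pi_m$ be the mean of $\mu$ conditioned on size $m$, so that $\sum_m\rho_m\pi_m=p$. The function $\log e_m$ is concave on the positive orthant, so it lies below its tangent planes. Applying this to $\mu_w$ and passing to the limit gives
$$
\log\mathbb E_\mu\big[s^X\,\big|\,|X|=m\big]\le\pi_m\cdot(s-\mathbf 1)\qquad\text{for all }s>0.
$$
This is the property called entropic independence by Anari et al. (2022).

Put $\tilde p_i=\sum_m\rho_{im}\pi_m$, which has the same total as $p_i$. Apply the variational formula for relative entropy at each size, with test function $x\cdot\log s$, and then optimize over $s$. This gives
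$$
\sum_m\rho_{im}\,D\big(P_i(\cdot\mid m)\,\big\|\,\mu(\cdot\mid m)\big)\ \ge\ \sum_kp_{ik}\log\frac{p_{ik}}{\tilde p_{ik}}.\tag{5.6}
$$
By (5.2), the left side has expectation $D_i$. On the other hand,
$$
U_i=\mathbb E\sum_k\Big[p_{ik}\log\frac{p_{ik}}{p_k}+(1-p_{ik})\log\frac{1-p_{ik}}{1-p_k}\Big].\tag{5.7}
$$
Subtract (5.6) from (5.7) and use $\log z\le z-1$. Since $\mathbb Ep_i=\mathbb E\tilde p_i=p$,
$$
U_i-D_i\le\sum_k\Big[\frac{\operatorname{Var}p_{ik}}{1-p_k}+\frac{\operatorname{Cov}(p_{ik},\tilde p_{ik})}{p_k}\Big],
$$
where the first term is absent if $p_k=1$.

Now $\tilde p_{ik}$ is the average of $\pi_{|X_n|,k}$ over the last $N-i$ rows. By (5.4), the bracket is at most $\lambda_i\,\mathbb E[X_{1k}\pi_{|X_1|,k}]/p_k$. Since $\rho_m\pi_{mk}\le p_k$,
$$
U_i-D_i\le\lambda_i\sum_{m:\,n_m>0}\sum_k\mathbb E\big[X_{1k}\,\big|\,|X_1|=m\big]\frac{\rho_m\pi_{mk}}{p_k}\le\lambda_i\sum_{m:\,n_m>0}m .
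$$
Summing over $i$ gives the first value of $B$.

Suppose now that every row has size $m$. Then $h_*=h(p)$ and $H(P_i)\le h(p_i)$, so $U_i-D_i\le J(p)-\mathbb EJ(p_i)$. Given the revealed rows, the remaining rows form a uniform matrix with the remaining margins. Writing $b_n$ for the bound in Lemma 5.3, we obtain $U_i-D_i\le\sum_{n=N-i+1}^Nb_n$. The sum of these bounds over $i$ is
$$\sum_{n=2}^N(n-1)b_n\le\log(2m+1)+C\log N.\qquad∎$$

*Proof of Theorem 5.1.* We may assume $\varepsilon\le1/4$, and hence $M\le N/4$. Put
$$
G_i=H(\mu)-H(X_{i+1}\mid X_1,\dots,X_i)=D_i+\mathbb E\,D(\rho_i\|\rho).
$$
By exchangeability, $G_i$ is nondecreasing in $i$. By (5.2) and the chain rule,
$$
\Delta:=D\big(\mathrm{Law}(X_1,\dots,X_M)\,\big\|\,\mu^{\otimes M}\big)=\sum_{i<M}G_i\le MG_j\qquad\text{for every }j\ge M-1.
$$

Relative entropy is at most the chi-square divergence. So (5.4) and (5.7) give $U_j\le K\lambda_j$. There are at most $K+1$ sizes, so in the same way $\mathbb ED(\rho_j\|\rho)\le K\lambda_j$. Therefore
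$$G_j\le2K\lambda_j+(D_j-U_j)_+.$$
Lemmas 5.2 and 5.4 together give $\sum_j(D_j-U_j)_+\le\sum_j(U_j-D_j)_+\le B$.

Put $K^*=\max(K,B)$ and $L=\lceil\frac N4\sqrt{B/K^*}\rceil$. Among the $L$ indices $M-1,\dots,M+L-2$, some $j$ has $(D_j-U_j)_+\le B/L$. This index satisfies $j\le M+\frac N4\sqrt{B/K^*}\le N/2$, so $\lambda_j\le4j/N^2$. Hence
$$
\Delta\le\frac{8K^*M}{N^2}\Big(M+\frac N4\sqrt{B/K^*}\Big)+\frac{MB}{L}\le8\varepsilon^2+6\varepsilon\le8\varepsilon .
$$
Pinsker's inequality completes the proof. ∎

Returning to unlabeled allocations gives the finite form of Corollary 4.2. The number of features does not appear in the bound.

**Corollary 5.5.** *Let $T_N$ be a feature allocation of $[N]$, $N\ge2$, with a probability function of its row and column sums and with all sizes at most $R\ge1$. There is an infinite feature allocation $T'_\infty$ with a tiered directing measure such that, for all $M\le N$,*
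$$
d_{\rm TV}(T_M,T'_M)\le2\Big(\frac{M^2R^3\log(eN)}{N}\Big)^{1/4}.
$$

*Proof.* Order the columns uniformly at random, and condition on the column sums and on $(n_m)$. The matrix is then uniform. Let $T'_\infty$ be directed by the resulting random $\mu$. We have $K\le NR$ and $B\le R^2\log(eN)$. If $R^2\log(eN)\le NR$, Theorem 5.1 gives the claim. Otherwise the stated bound exceeds 1. ∎

## 6. Application: counting matrices and hypergraphs with given margins

The count $Z$ converts a probability function into the law of its sufficient statistic. It is also the number of bipartite graphs with given degrees. Lemmas 5.2 and 5.4 immediately show how close the lower bound of Gurvits is to the truth.

**Corollary 6.1.** *For all margins, $0\le\log Z-\Psi\le B$. In particular, let $Z$ be the number of $m$-uniform multi-hypergraphs with $N$ labeled edges and degrees $c_1,\dots,c_K$. Whenever $Z>0$,*
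$$
1\ \le\ Z\Big/\Big(\inf_{w>0}\frac{e_m(w)^N}{w^c}\prod_{k=1}^K\binom N{c_k}\frac{c_k^{c_k}(N-c_k)^{N-c_k}}{N^N}\Big)\ \le\ (2m+1)N^C .
$$

A polynomial factor is necessary. For $m=1$ and $K=N$, the ratio is asymptotic to $\sqrt{2\pi N/e}$.

When the row sums are large and varied, the first value of $B$ can be of the same order as the number of ones. We then do better by treating rows and columns symmetrically. Fix positive row sums $r_i$ and positive column sums $c_k$, with total $E$ and with $Z>0$. Define the *Bethe entropy*
$$
\Phi=\sup_a\Big\{\eta(a)-\sum_iJ(a_{i\cdot})-\sum_kJ(a_{\cdot k})\Big\},
$$
where $a$ ranges over the matrices in $[0,1]^{N\times K}$ with these margins.

**Theorem 6.2.** *For all margins,*
$$
0\le\log Z-\Phi\le\sum_{m:\,n_m>0}\min\big\{m\log(en_m),\ n_m\log(K+1)\big\}\le2E^{2/3}\log(eE).
$$

The lower bound is known (Straszak and Vishnoi, 2019), and the upper bound is the new part. It is $o(N+K)$ for every sequence of margins with bounded average degrees, however heavy their tails. The proof uses the following lemma, proved in Appendix A.

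**Lemma 6.3.** *In a uniform binary matrix with prescribed row and column sums, the entries of any one row, or of any one column, are negatively associated.*

*Proof of Theorem 6.2.* Anari and Oveis Gharan (2017) proved the following. If $f$ and $g$ are stable multiaffine polynomials with nonnegative coefficients $f_x$ and $g_x$, and $a$ has entries in $[0,1]$, then
$$
\sum_xf_xg_x\ge e^{-\eta(a)}\inf_{y>0}\frac{f(y)}{y^a}\,\inf_{z>0}\frac{g(z)}{z^a}.
$$
Take $f=\prod_ie_{r_i}(y_{i\cdot})$ and $g=\prod_ke_{c_k}(z_{\cdot k})$. By (5.1), this gives $\log Z\ge\Phi$.

For the upper bound, let $A$ be a uniform matrix with these margins and rows $X_i$. Put $a=\mathbb EA$ and $a'_i=\mathbb E[X_i\mid X_1,\dots,X_{i-1}]$. Suppose row $i$ has size $m$, and let $n$ be the number of rows $j\ge i$ of size $m$. By symmetry, $a'_i$ is a conditional expectation of the average of these $n$ rows. Lemma 6.3 applied to column $k$ therefore gives $\operatorname{Var}a'_{ik}\le a_{ik}(1-a_{ik})/n$.

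Apply (5.6) with a single size, taking for $\mu$ the maximum entropy law with mean $a_{i\cdot}$. Together with (5.7), it gives
$$
h(a_{i\cdot})-H(X_i\mid X_1,\dots,X_{i-1})\ \ge\ \mathbb E\sum_ka'_{ik}\log\frac{a'_{ik}}{a_{ik}}\ \ge\ \eta(a_{i\cdot})-\mathbb E\,\eta(a'_i)-\frac mn .\tag{6.1}
$$

We also have $J(a_{i\cdot})\le\log(K+1)$. Indeed, the sequence $e_j(w)$ is log-concave in $j$. So we can rescale any $w>0$ to make $e_m(w)$ its largest term, and this does not change $e_m(w)/w^{a_{i\cdot}}$. That ratio is then at least
$$\frac{\prod_k(1+w_k)}{(K+1)\,w^{a_{i\cdot}}}\ge\frac{e^{\eta(a_{i\cdot})}}{K+1}.$$

The conditional entropy of $X_i$ is at most $\mathbb E\,\eta(a'_i)$. Combining this with (6.1),
$$
H(X_i\mid X_1,\dots,X_{i-1})\le\mathbb E\,\eta(a'_i)-J(a_{i\cdot})+\min\{m/n,\ \log(K+1)\}.
$$
Conditioning reduces entropy, so $\sum_i\mathbb E\,\eta(a'_{ik})\le H(A_{\cdot k})\le h(a_{\cdot k})$. Summing over $i$ proves the middle inequality of the theorem.

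For the last inequality, use the first term of the minimum for sizes $m\le E^{1/3}$ and the second for larger sizes. The small sizes add up to at most $E^{2/3}$, and at most $E^{2/3}$ rows have a larger size. Finally $N,K\le E$. ∎

The exponent $2/3$ cannot be lowered below $1/2$. Take the margins of a matrix with $b$ diagonal blocks, each a $2\times2$ permutation matrix, with ones above the blocks and zeros below. These margins force every entry outside the blocks, even in a fractional matrix. Hence $Z=2^b$, $\Phi=0$ and $E=2b^2$.

## 7. Conclusions

We have classified the infinite trait allocations that have a probability function under an arbitrary membership constraint. They are the mixtures of ranked frequency laws, a class that is in general strictly larger than the constrained frequency models. For feature allocations, these laws also describe finite data sets, with an error bound that is uniform in the feature frequencies. The same argument estimates the number of binary matrices with arbitrary margins.

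Three questions remain open. Our finite bounds cover binary levels only, since they rely on stable polynomials. We do not know whether the logarithms in Theorem 5.1 are needed. The best exponent in Theorem 6.2 lies between $1/2$ and $2/3$.

## Appendix A. Proofs of results in the main text

*Proof of Lemma 3.3.* **(3) implies (1).** For a constrained frequency law, $\prod_nx_n!\,\mu(x_n)$ depends only on $N$ and $\sum_nu(x_n)$. The equations (3.1) are preserved under limits.

**(1) implies (2).** Let $F$ be the support of $\mu$. Let $V$ be the space of finitely supported rational vectors indexed by $I$, and let $V_F$ be the span of $u(F)$. An integer relation among the vectors $u(x)$ has equally many terms on its two sides, because each $u(x)$ has exactly one class coordinate equal to 1.

By (3.1), the map $u(x)\mapsto\log(x!\,\mu(x))$ on $u(F)$ respects every such relation. It therefore extends to a $\mathbb Q$-linear map from $V$ to $\mathbb R$. Let $\log w_i$ be its value at the $i$th basis vector.

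In $\Lambda=V/V_F$, consider the nontrivial nonnegative rational combinations of the vectors $u(x)$ with $x\in\mathcal X\setminus F$. None of them is zero. Otherwise, clearing denominators would give a relation with only members of $F$ on one side and some nonmember on the other, contradicting (3.1).

By Zorn's lemma, these combinations lie in a maximal set that omits 0 and is closed under addition and positive rational scaling. Such a set contains $z$ or $-z$ for each $z\ne0$, so it is the positive cone of a total order on $\Lambda$. Let $a_i$ be the image of the $i$th basis vector. Then $a\cdot u(x)$ is zero on $F$ and positive on $\mathcal X\setminus F$.

**(2) implies (3).** For a finite set $I_0\subset I$, let $\mathcal X_0$ consist of the configurations with $u(x)$ supported in $I_0$. As $I_0$ increases to $I$, the law $\mu(\cdot\mid\mathcal X_0)$ tends to $\mu$. It is therefore enough to approximate this conditional law.

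For any positive weights on $I_0$, the function $w^{u(x)}/x!$ is summable over $\mathcal X_0$, since only the dust counts are unbounded. After normalization it is a constrained frequency law.

Orders on $\mathbb Z^{I_0}$ are lexicographic (Robbiano, 1985). That is, there are real linear forms $\ell_1,\dots,\ell_d$ such that $a\cdot z$ has the sign of the first nonzero $\ell_i(z)$, and vanishes when they all do. Consider the constrained frequency laws on $\mathcal X_0$ proportional to
$$
\frac{w^{u(x)}}{x!}\,s_1^{\ell_1(u(x))}\cdots s_d^{\ell_d(u(x))}.
$$
We have $\ell_1(u(x))\ge0$ on $\mathcal X_0$. By dominated convergence, letting $s_1\to0$ restricts the law to the set where $\ell_1(u(x))=0$. On that set $\ell_2(u(x))\ge0$, so we may next let $s_2\to0$, and so on. The iterated limit is $\mu(\cdot\mid\mathcal X_0)$. ∎

*Proof of Lemma 6.3.* By transposition it suffices to treat the first row $X$, and we may discard zero columns. Let $f=\prod_{i\ge2}e_{r_i}$. Then $\mathbb P(X=x)$ is proportional to $[w^{c-x}]f$.

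Differentiate $f$ exactly $c_k-1$ times in each $w_k$, and keep the multiaffine part. Both operations preserve stability (Borcea and Brändén, 2009). The result is a constant multiple of
$$
\sum_{y\in\{0,1\}^K}[w^{c-\mathbf 1+y}]f\cdot\prod_k(c_kw_k)^{y_k}.
$$
After rescaling the variables, this is the generating polynomial of $\mathbf 1-X$. A binary vector with a stable generating polynomial is negatively associated (Borcea et al., 2009). Hence $\mathbf 1-X$ is negatively associated, and so is $X$. ∎

*Proof of Lemma 5.3.* If $n=2$, then $a$ has $2j\le2m$ coordinates equal to $1/2$, and the rest are 0 or 1. So $J(a)=\log\big(4^j/\binom{2j}j\big)\le\log(2m+1)$, while $J(a')=0$.

Let $n\ge3$. Delete the coordinates with $a_k\in\{0,1\}$ and adjust $m$ and $K$. If no coordinates remain, there is nothing to prove. Otherwise $1\le m\le K-1$, and the maximum entropy law with mean $a$ is $\mu_a(y)=w^y/e_m(w)$ for some $w>0$. Put $d_k=a_k(1-a_k)$.

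**Step 1: reduction to a polynomial.** Let $\mathrm{Ber}_a$ be the product law with mean $a$, so that $J(a)=D(\mu_a\|\mathrm{Ber}_a)$. On vectors of size $m$, the function $\log(\mu_a/\mathrm{Ber}_a)$ agrees with an affine function $\ell$, and $\ell(a)=J(a)$. Put $g=\mathrm{Ber}_{a'}/\mathrm{Ber}_a$, and let $\mu_a[g]$ be its mean under $\mu_a$. Then
$$
0\le D\Big(\mu_{a'}\,\Big\|\,\frac{g\,\mu_a}{\mu_a[g]}\Big)=J(a')-\ell(a')+\log\mu_a[g].
$$
We have $\mathbb Ea'=a$ and $a'-a=-(X-a)/(n-1)$. Taking expectations and using Jensen's inequality,
$$
J(a)-\mathbb EJ(a')\le\log G\Big(-\frac1{n-1}\Big),\qquad G(z)=\mathbb E\prod_k\Big(1+z\,\frac{(X_k-a_k)(Y_k-a_k)}{d_k}\Big),
$$
where $Y\sim\mu_a$ is independent of $X$.

The polynomial $G$ satisfies $G(0)=1$ and $G'(0)=0$. We will show that $|G(z)|\le C$ for complex $|z|\le1/2$. The Schwarz lemma then gives $|G(z)-1|\le C|z|^2$ on that disc, which proves the lemma.

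**Step 2: a Fourier bound.** Scale $w$ so that the numbers $q_k=w_k/(1+w_k)$ add up to $m$. Then $\mu_a$ is the law of $\zeta\sim\mathrm{Ber}_q$ conditioned on $|\zeta|=m$. Put
$$
\nu_j=\mathbb P(|\zeta|=j),\qquad W=\sum_kq_k(1-q_k),\qquad\chi^2=\sum_k\frac{(q_k-a_k)^2}{d_k}.
$$
Let $\varphi_k=\mathbb Ee^{i\theta\zeta_k}$ and $\psi_k=\mathbb E(\zeta_k-a_k)e^{i\theta\zeta_k}$. Direct calculation gives
$$
|\varphi_k|^2=1-2q_k(1-q_k)(1-\cos\theta),\qquad|\psi_k|^2=(q_k-a_k)^2+2d_kq_k(1-q_k)(1-\cos\theta).
$$

The sequence $\nu$ is log-concave. Its mean $m$ is an integer and is therefore a mode (Darroch, 1964). Chebyshev's inequality gives the lower bound below, and Fourier inversion gives the upper bound:
$$
\frac1{C\sqrt{1+W}}\le\nu_m\le\frac1{2\pi}\int_{-\pi}^{\pi}e^{-W(1-\cos\theta)}\,d\theta\le\frac C{\sqrt{1+W}}.\tag{A.1}
$$
Fourier inversion also gives
$$
G(z)=\frac1{2\pi\nu_m}\int_{-\pi}^\pi e^{-im\theta}\,\mathbb E\prod_kf_k(X_k)\,d\theta,\qquad f_k(x)=\varphi_k+z(x-a_k)\frac{\psi_k}{d_k}.
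$$

Split the coordinates according to whether $|f_k|$ is increasing or decreasing on $\{0,1\}$. Apply the Cauchy–Schwarz inequality to the two groups, and then Lemma 6.3 within each group. This gives
$$
\mathbb E\prod_k|f_k(X_k)|\le\prod_k\Big(|\varphi_k|^2+|z|^2\frac{|\psi_k|^2}{d_k}\Big)^{1/2}\le\exp\Big(\frac{|z|^2\chi^2}2-(1-|z|^2)W(1-\cos\theta)\Big).
$$
By (A.1), it follows that $|G(z)|\le Ce^{\chi^2/8}$ for $|z|\le1/2$.

**Step 3: $\chi^2$ is bounded.** Fix $k$. Let $\alpha$ and $\beta$ be the probabilities that $|\zeta|-\zeta_k$ equals $m-1$ and $m$, respectively. Both are positive. Since $a_k=q_k\alpha/\nu_m$ and $1-a_k=(1-q_k)\beta/\nu_m$,
$$
\frac{(q_k-a_k)^2}{d_k}=q_k(1-q_k)\frac{(1-\tau)^2}{\tau},\qquad\text{where }\tau=\min\Big(\frac\alpha\beta,\frac\beta\alpha\Big).
$$

Suppose $\tau<1$. The law of $|\zeta|-\zeta_k$ is log-concave, which gives $\nu_{m+1}\le(\beta/\alpha)\nu_m$ and $\nu_{m-1}\le(\alpha/\beta)\nu_m$. By log-concavity of $\nu$, for one choice of sign we have $\nu_{m\pm j}\le\tau^j\nu_m$ for all $j\ge0$. The variable $\omega=|\zeta|-m$ has mean zero, so
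$$
\tfrac12\,\mathbb E|\omega|=\sum_{j\ge1}j\,\nu_{m\pm j}\le\frac{\nu_m\,\tau}{(1-\tau)^2}.
$$

Also $\mathbb E\omega^2=W$ and $\mathbb E\omega^4\le W+3W^2$. Hölder's inequality therefore gives $\mathbb E|\omega|\ge W/\sqrt{1+3W}$. Hence
$$\frac{(1-\tau)^2}{\tau}\le\frac{2\nu_m\sqrt{1+3W}}{W},$$
and this holds trivially when $\tau=1$. Summing over $k$ and using (A.1), we obtain $\chi^2\le2\nu_m\sqrt{1+3W}\le C$. ∎
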